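\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SN}{\mathcal{S}_{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{A Commutator Approach to Vector-valued\\ Wavefunctions on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunkl showed that a matrix solution of a Knizhnik--Zamolodchikov system
conjugates the sum of the squares of the shifted Cherednik--Dunkl operators to a
Calogero--Sutherland Hamiltonian with exchange terms, and so turns symmetric
vector-valued Jack polynomials into wavefunctions. We prove this without
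computing any mixed or three-particle term: the difference of the two operators
commutes with the coordinates, and this forces it to vanish. Short proofs are
also given for the orthogonality of the wavefunctions on the torus and for their
boundedness near a collision of two particles. The results hold for every
irreducible representation of the symmetric group and on the full parameter
ranges.
\end{abstract}

\section{Introduction}

Place $N$ identical particles at the points $x_{j}=e^{\ii\theta_{j}}$ of the
unit circle and write $\partial_{j}=\partial/\partial x_{j}$, so that
$x_{j}\partial_{j}=-\ii\,\partial/\partial\theta_{j}$. The Calogero--Sutherland
Hamiltonian is
\[
\mathcal{H}=\sum_{i=1}^{N}(x_{i}\partial_{i})^{2}
-2\kappa(\kappa-1)\sum_{i<j}\frac{x_{i}x_{j}}{(x_{i}-x_{j})^{2}}.
\]
Its classical eigenfunctions are Jack polynomials multiplied by
$\prod_{i<j}|x_{i}-x_{j}|^{\kappa}$ (see Lapointe and Vinet \cite{LV}). Dunkl
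\cite{Dwave} found new ones by taking the vector-valued Jack polynomials of
Griffeth \cite{G} and replacing the product by a matrix function $L(x)$. His
main theorem, which is Theorem \ref{main} below, identifies the $L$-conjugate of
a sum of squares of Cherednik--Dunkl operators with an exchange version of
$\mathcal{H}$.

Formulae of this type are customarily proved by multiplying out the squares
(Dunkl \cite{D89}, Polychronakos \cite{P}, Bernard, Gaudin, Haldane and Pasquier
\cite{BGHP}; see Chalykh \cite{Ch} for a survey). The proof in \cite{Dwave}
collects and cancels the mixed terms, sorts the three-particle terms into four
cases, and cancels these by two rational identities. The last step can be
phrased as the three-term relation of Fomin and Kirillov \cite{FK}, which then
has to be verified. Our argument omits all of these steps. Conjugation by the
affine step of Knop and Sahi \cite{KS} permutes the operators cyclically and
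lowers one of them by $1$, so its effect on the sum of squares can be read off.
It has the same effect on the Hamiltonian. Together with permutation invariance
this determines every term that contains a nontrivial permutation. The
commutation relations involved are well known (Cherednik \cite{C}, and
\cite{KS}), and they are rederived here. The idea of commuting the Hamiltonian
with a coordinate is modelled on the familiar relation
$[\sum_{j}\D_{j}^{2},x_{i}]=2\D_{i}$ for Dunkl operators; we use it to determine
the sum of squares.

Section \ref{ops} fixes the notation. Section \ref{base} recalls the definition
of $L$ and contains the entire proof of the main theorem. The other two sections
treat its consequences. For orthogonality \cite{Dwave} relies on the main result
of \cite{Dsys}, that a certain matrix measure has no singular part, which is
proved there by power series, principal-value estimates and continuation in
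$\kappa$. Section \ref{form} obtains it from one application of dominated
convergence. Section \ref{wave} deduces the properties of the wavefunctions and
their probability densities. The results we quote are those which construct the
objects under discussion: the function $L_{0}$, the Jack polynomials, and their
Hermitian form with its representing measure.

\section{\label{ops}Vector-valued polynomials and their operators}

Let $N\geq2$. The symmetric group $\SN$ acts on $\mathbb{C}^{N}$ by
$(xw)_{i}=x_{w(i)}$. Transpositions are written $(i,j)$, and $w_{0}$ is the
cycle $1\mapsto2\mapsto\cdots\mapsto N\mapsto1$. Fix a partition $\tau$ of $N$
with $\ell(\tau)$ parts. The same letter denotes the associated irreducible
unitary representation on $V_{\tau}$, and matrices refer to an orthonormal
basis.

The space $V_{\tau}$ has an orthogonal basis $\mathcal{Y}(\tau)$ of reverse
standard Young tableaux. If $i$ lies in row $a$ and column $b$ of
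$T\in\mathcal{Y}(\tau)$, its content is $c(i,T):=b-a$. The Jucys--Murphy
elements $\omega_{i}:=\sum_{j>i}(i,j)$ act by $\tau(\omega_{i})T=c(i,T)T$. Set
\[
h_{\tau}:=\tau_{1}+\ell(\tau)-1,\qquad\gamma:=\frac{1}{N}\sum_{i=1}^{N}c(i,T).
\]
Then $|c(i,T)|\leq h_{\tau}-1$, and $\gamma$ does not depend on $T$.

Let $\mathcal{P}_{\tau}$ be the space of $V_{\tau}$-valued polynomials, with the
action $wp(x):=\tau(w)p(xw)$. Call $p$ \emph{symmetric} if $wp=p$ for all $w$.
For $\kappa\in\mathbb{R}$ the Dunkl and Cherednik--Dunkl operators are
\begin{align*}
\D_{i}p(x)&:=\partial_{i}p(x)+\kappa\sum_{j\neq i}\tau(i,j)
\frac{p(x)-p(x(i,j))}{x_{i}-x_{j}},\\
\U_{i}p&:=\D_{i}(x_{i}p)-\kappa\sum_{j<i}(i,j)p.
\end{align*}
Written out, the second definition is
\begin{equation}
(\U_{i}-1)p=x_{i}\partial_{i}p+\kappa\sum_{j\neq i}\frac{x_{i}}{x_{i}-x_{j}}
\tau(i,j)p-\kappa\sum_{j\neq i}\frac{x_{\max(i,j)}}{x_{i}-x_{j}}(i,j)p.
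\label{U}
\end{equation}
Here $\tau(i,j)$ acts on the values of $p$ only, while $(i,j)$ acts on both the
values and the variables. The same formulae apply to smooth functions on the
torus $\T^{N}=\{x:|x_{1}|=\cdots=|x_{N}|=1\}$, or on its subset $\T_{reg}^{N}$
of points with distinct coordinates.

\section{\label{base}The matrix base state and the Hamiltonian}

We recall the definition of the base state from \cite[Sec.~3]{Dsys}. Let
$\mathcal{C}_{0}$ be the component
$\theta_{1}<\cdots<\theta_{N}<\theta_{1}+2\pi$ of $\T_{reg}^{N}$. The system
\begin{equation}
\partial_{i}L(x)=\kappa L(x)\Big\{\sum_{j\neq i}\frac{\tau(i,j)}{x_{i}-x_{j}}
-\frac{\gamma}{x_{i}}I\Big\},\qquad1\leq i\leq N,
\label{KZ}
\end{equation}
has a unique solution $L_{0}$ on $\mathcal{C}_{0}$ which equals $I$ at the point
$\theta_{j}=2\pi(j-1)/N$, and it is invertible everywhere. For
$x\in\T_{reg}^{N}$ let $w_{x}$ be the permutation with $w_{x}(1)=1$ and
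$xw_{x}^{-1}\in\mathcal{C}_{0}$, and put
$L_{0}(x):=L_{0}(xw_{x}^{-1})\tau(w_{x})$. Let $L:=CL_{0}$, where $C$ is any
constant matrix commuting with $\tau(w_{0})$. Then $L$ solves (\ref{KZ}) on
$\T_{reg}^{N}$ and
\begin{equation}
L(xw)=M(w,x)L(x)\tau(w),\qquad M(w,x):=\tau(w_{0})^{1-w_{x}w(1)}.
\label{M}
\end{equation}
The matrix $M(w,x)$ is unitary and locally constant in $x$. In terms of the
twisted exchange operators $\sigma^{M}(w)f(x):=M(w,x)^{-1}f(xw)$, formula
(\ref{M}) says that
\begin{equation}
\sigma^{M}(w)(Lp)=L\,(wp).
\label{sigma}
\end{equation}
The case $L=L_{0}$ shows that $\sigma^{M}$ is a representation of $\SN$.

Let $\mathcal{A}$ be the algebra of formal sums $\sum_{w\in\SN}Z_{w}w$, where
each $Z_{w}$ is a scalar differential operator with coefficients in
$\mathbb{C}[x_{i}^{\pm1},(x_{i}-x_{j})^{-1}]$, multiplied by the rules
$wx_{i}=x_{w(i)}w$ and $w\partial_{i}=\partial_{w(i)}w$. In $\mathcal{A}$ define
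\begin{gather*}
r_{ij}:=\frac{x_{\max(i,j)}}{x_{i}-x_{j}}(i,j)=-r_{ji},\qquad
Y_{i}:=x_{i}\partial_{i}-\kappa\sum_{j\neq i}r_{ij},\\
H:=\sum_{i=1}^{N}(x_{i}\partial_{i})^{2}
-2\kappa\sum_{i<j}\frac{x_{i}x_{j}}{(x_{i}-x_{j})^{2}}\big(\kappa-(i,j)\big).
\end{gather*}
Clearly $H$ commutes with $\SN$, and $wr_{ij}w^{-1}=r_{w(i),w(j)}$ whenever $w$
preserves the order of $i$ and $j$.

\begin{proposition}
\label{squares}The sum $P:=\sum_{i=1}^{N}Y_{i}^{2}$ equals $H$.
\end{proposition}

\begin{proof}
\emph{$P$ commutes with $\SN$.} The transposition $s=(k,k+1)$ reverses only one
pair, and $sr_{k,k+1}s=r_{k+1,k}-s$. Thus $sY_{k}=Y_{k+1}s+\kappa$,
$sY_{k+1}=Y_{k}s-\kappa$, and $s$ commutes with the other $Y_{i}$. Hence
$sP-Ps=\kappa(Y_{k}+Y_{k+1})-\kappa(Y_{k}+Y_{k+1})=0$.

\emph{$P-H$ commutes with $x_{N}$.} Let $\Phi:=x_{N}w_{0}^{-1}$. The cycle
$w_{0}^{-1}$ reverses only the pairs $\{1,j\}$, and for these the factor $x_{N}$
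corrects the numerator:
\[
\Phi r_{1j}\Phi^{-1}=x_{N}\frac{x_{j-1}}{x_{N}-x_{j-1}}(N,j-1)\,x_{N}^{-1}
=r_{N,j-1}.
\]
So conjugation by $\Phi$ takes $(Y_{1},Y_{2},\ldots,Y_{N})$ to
$(Y_{N}-1,Y_{1},\ldots,Y_{N-1})$. Since $w_{0}$ commutes with $P$,
\[
x_{N}Px_{N}^{-1}-P=1-2Y_{N}.
\]
Also $x_{N}(j,N)x_{N}^{-1}=(x_{N}/x_{j})(j,N)$, and therefore
\[
x_{N}Hx_{N}^{-1}-H=1-2x_{N}\partial_{N}
+2\kappa\sum_{j<N}\frac{x_{N}}{x_{N}-x_{j}}(j,N)=1-2Y_{N}.
\]

\emph{$P-H$ vanishes.} Write $P-H=\sum_{w}Z_{w}w$. It commutes with $\SN$ and
$x_{N}$, hence with every $x_{k}$; that is, $Z_{w}x_{w(k)}=x_{k}Z_{w}$. If
$w(k)\neq k$, comparison of the terms of highest order gives $Z_{w}=0$. This
leaves the coefficient of the identity. In $P$ it is
$\sum_{i}(x_{i}\partial_{i})^{2}+\kappa^{2}\sum_{i\neq j}r_{ij}^{2}$, which is
the same as in $H$ because $r_{ij}^{2}=-x_{i}x_{j}/(x_{i}-x_{j})^{2}$.
\end{proof}

\begin{theorem}
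\label{main}Let $\tau$ and $\kappa$ be arbitrary and set
\[
\mathcal{H}_{M}:=\sum_{i=1}^{N}(x_{i}\partial_{i})^{2}-2\kappa\sum_{i<j}
\frac{x_{i}x_{j}}{(x_{i}-x_{j})^{2}}\big(\kappa-\sigma^{M}(i,j)\big).
\]
Then $\mathcal{H}_{M}(Lp)=L\sum_{i}(\U_{i}-1-\kappa\gamma)^{2}p$ for every
smooth $p:\T_{reg}^{N}\rightarrow V_{\tau}$. In particular, if $C$ is
invertible then
\[
L(x)\sum_{i=1}^{N}(\U_{i}-1-\kappa\gamma)^{2}L(x)^{-1}=\mathcal{H}_{M}.
\]
\end{theorem}

\begin{proof}
As $M$ is locally constant, the operators $\sigma^{M}(w)$ obey the
multiplication rules of $\mathcal{A}$. So $\mathcal{A}$ acts on smooth
$V_{\tau}$-valued functions on $\T_{reg}^{N}$, with $w$ acting as
$\sigma^{M}(w)$ and $H$ as $\mathcal{H}_{M}$. For this action (\ref{U}),
(\ref{KZ}) and (\ref{sigma}) give $Y_{i}(Lp)=L(\U_{i}-1-\kappa\gamma)p$. Apply
this twice, sum over $i$, and use Proposition \ref{squares}.
\end{proof}

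\begin{remark}
Proposition \ref{squares} uses neither the commutativity of the $\U_{i}$ nor the
integrability of (\ref{KZ}). Thus no three-particle identity enters its proof
indirectly.
\end{remark}

\section{\label{form}The Hermitian form and its weight function}

From now on $|\kappa|<1/h_{\tau}$. By \cite[Sec.~3]{Dmeas} the inner product of
$V_{\tau}$ extends to a positive-definite Hermitian form
$\langle\cdot,\cdot\rangle_{\T}$ on $\mathcal{P}_{\tau}$ for which each
$w\in\SN$ and each multiplication by $x_{i}$ is an isometry, and
\begin{equation}
\langle x_{i}\D_{i}f,g\rangle_{\T}=\langle f,x_{i}\D_{i}g\rangle_{\T},
\qquad1\leq i\leq N.
\label{adj}
\end{equation}
The matrix version of Bochner's theorem then provides a finite Borel measure
$\mu$ on $\T^{N}$, with positive-semidefinite matrix values, such that
$\langle f,g\rangle_{\T}=\int f^{\ast}\,\dd\mu\,g$ (\cite[Sec.~4]{Dmeas}).

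This integral extends the form to continuous functions, and it remains
$\SN$-invariant. Formula (\ref{adj}) holds for Laurent polynomials, because
conjugation by $x_{1}\cdots x_{N}$ changes $x_{i}\D_{i}$ by a real constant. It
then holds for all smooth functions on $\T^{N}$, because their Fourier series
converge in $C^{1}$ and $\D_{i}$ is bounded from $C^{1}$ to $C^{0}$.

The next lemma is the step which occupies most of \cite{Dsys}. Our proof is in
the spirit of the virial theorem, in which a positive commutator excludes point
spectrum (see \cite{FRT} for unitary operators).

\begin{lemma}
\label{mirror}The measure $\mu$ vanishes on $\T^{N}\setminus\T_{reg}^{N}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the set $E:=\{x\in\T^{N}:x_{1}=x_{2}\}$. Write
$\dd\mu=K\,\dd\nu$ with $\nu:=\operatorname{tr}\mu$, so that $K\geq0$ and
$\operatorname{tr}K=1$. For a scalar Laurent polynomial $\varphi$ and
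$u\in V_{\tau}$ we have $x_{1}\D_{1}(\varphi u)=G_{\varphi}u$, where
\[
G_{\varphi}(x):=x_{1}\partial_{1}\varphi(x)\,I+\kappa\sum_{j>1}x_{1}
\frac{\varphi(x)-\varphi(x(1,j))}{x_{1}-x_{j}}\,\tau(1,j).
\]
Since $\D_{1}u=0$, formula (\ref{adj}) gives
$\langle u,G_{\varphi}u\rangle_{\T}=0$. Summing over an orthonormal basis,
\begin{equation}
\int\operatorname{tr}(KG_{\varphi})\,\dd\nu=0.
\label{virial}
\end{equation}

Take $\varphi_{n}(x):=F_{n}(x_{1}/x_{2})$ with
$F_{n}(z):=\frac{2}{n}\big(\frac{1+z}{2}\big)^{n}$. On the closed unit disk
$|F_{n}|\leq2/n$ and $|F_{n}^{\prime}|\leq1$, so on $\T^{N}$ the scalar
coefficients $x_{1}\partial_{1}\varphi_{n}$ and the divided differences are
bounded by $2$. The functions
$\chi_{n}:=x_{1}\partial_{1}\varphi_{n}=-x_{2}\partial_{2}\varphi_{n}$ tend
pointwise to the indicator function of $E$. The coefficient of $\kappa\tau(1,j)$
in $G_{\varphi_{n}}$ tends to $0$ where $x_{j}\neq x_{1}$. Where $x_{j}=x_{1}$
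it equals $(x_{1}\partial_{1}-x_{j}\partial_{j})\varphi_{n}
=(1+\delta_{j2})\chi_{n}$. Thus $G_{\varphi_{n}}$ converges boundedly, to $0$
off $E$, and on $E$ to
\[
G(x):=I+\kappa\tau(1,2)+\kappa\sum_{j>1,\;x_{j}=x_{1}}\tau(1,j).
\]
If the last sum has $k$ terms then it is unitarily conjugate to
$\tau(\omega_{N-k})$, so its norm is at most $h_{\tau}-1$. Hence
$G\geq(1-|\kappa|h_{\tau})I$, and dominated convergence in (\ref{virial}) yields
\[
0=\int_{E}\operatorname{tr}(KG)\,\dd\nu\geq(1-|\kappa|h_{\tau})\,\nu(E).
\]
Therefore $\nu(E)=0$.
\end{proof}

Let $\dd m$ be the normalized Haar measure on $\T^{N}$. The description of $\mu$
on $\T_{reg}^{N}$ goes back to \cite[Sec.~6]{Dmeas}; we include the argument.

\begin{theorem}
\label{weight}There is a unique constant matrix $B$ with
$\dd\mu=L_{0}^{\ast}BL_{0}\,\dd m$. It is positive-semidefinite and commutes
with $\tau(w_{0})$.
\end{theorem}

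\begin{proof}
Put $\dd\beta:=(L_{0}^{-1})^{\ast}\,\dd\mu\,L_{0}^{-1}$ on $\T_{reg}^{N}$. Let
$O\subset\T_{reg}^{N}$ be an open ball disjoint from its images under the
transpositions, and let $f,g$ be smooth with compact support in $O$. On $O$ the
reflected terms vanish, so (\ref{KZ}) gives
$x_{i}\D_{i}(L_{0}^{-1}f)=L_{0}^{-1}(x_{i}\partial_{i}+\kappa\gamma)f$ there.
Formula (\ref{adj}) for $L_{0}^{-1}f$ and $L_{0}^{-1}g$ becomes
\[
\int\Big(\frac{\partial f}{\partial\theta_{i}}\Big)^{\ast}\dd\beta\,g
+\int f^{\ast}\,\dd\beta\,\frac{\partial g}{\partial\theta_{i}}=0.
\]
Choosing $f$ constant near the support of $g$ shows that the distributional
derivatives of $\beta$ vanish. So $\dd\beta=B(x)\,\dd m$ with $B(x)\geq0$
locally constant, and by Lemma \ref{mirror},
$\dd\mu=L_{0}^{\ast}B(x)L_{0}\,\dd m$ on all of $\T^{N}$.

By (\ref{M}) the $\SN$-invariance of the form means that
$B(xw)=M(w,x)B(x)M(w,x)^{-1}$. Let $x\in\mathcal{C}_{0}$. The permutations with
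$w(1)=1$ carry $x$ into every component and have $M(w,x)=I$, so $B$ is constant.
The choice $w=w_{0}$ shows that $B$ commutes with $\tau(w_{0})$. Uniqueness
holds because $L_{0}$ is invertible.
\end{proof}

For the rest of the paper take $C:=B^{1/2}$, which also commutes with
$\tau(w_{0})$. Then $L=CL_{0}$ satisfies
\begin{equation}
\int_{\T^{N}}(Lf)^{\ast}Lg\,\dd m=\langle f,g\rangle_{\T},\qquad
f,g\in\mathcal{P}_{\tau}.
\label{iso}
\end{equation}
The form determines the Fourier coefficients of $\mu$, hence $B$, so this is the
function $L$ used in \cite{Dwave}. There $B$ is also stated to be invertible, on
the basis of \cite{Dsys}. We neither reprove nor need this, since the first
assertion of Theorem \ref{main} does not involve $L^{-1}$.

\section{\label{wave}Symmetric Jack polynomials and wavefunctions}

The Jack polynomials are constructed in \cite{G} and \cite{DL}; see also
\cite[Secs.~2, 3]{Dmeas}. For $\alpha\in\mathbb{N}_{0}^{N}$ let $\alpha^{+}$ be
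its nonincreasing rearrangement and let
$\rho_{\alpha}(i):=\#\{j:\alpha_{j}>\alpha_{i}\}
+\#\{j\leq i:\alpha_{j}=\alpha_{i}\}$. The nonsymmetric Jack polynomials
$\zeta_{\alpha,T}$, $T\in\mathcal{Y}(\tau)$, are an orthogonal basis of
$\mathcal{P}_{\tau}$ for $\langle\cdot,\cdot\rangle_{\T}$, and
\begin{equation}
\U_{i}\zeta_{\alpha,T}=\big(\alpha_{i}+1+\kappa c(\rho_{\alpha}(i),T)\big)
\zeta_{\alpha,T}.
\label{spec}
\end{equation}
Write $\lfloor\alpha,T\rfloor$ for the filling of the diagram of $\tau$ which
has $\alpha_{i}^{+}$ in the box where $T$ has $i$. Suppose that
$\lambda=\lambda^{+}$ and that $\lfloor\lambda,T\rfloor$ is column-strict (rows
nondecreasing, columns increasing). Then the span of the
$\zeta_{\alpha,T^{\prime}}$ with
$\lfloor\alpha,T^{\prime}\rfloor=\lfloor\lambda,T\rfloor$ contains a nonzero
symmetric polynomial $J_{\lambda,T}$, unique up to a scalar
(\cite[Sec.~5.2]{DL}). The choice of scalar plays no role here.

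\begin{theorem}
The functions $\psi_{\lambda,T}:=LJ_{\lambda,T}$, one for each column-strict
filling, are nonzero and mutually orthogonal in $L^{2}(\T^{N},\dd m;V_{\tau})$.
On $\T_{reg}^{N}$ they satisfy
\[
\mathcal{H}\psi_{\lambda,T}=E_{\lambda,T}\,\psi_{\lambda,T},\qquad
E_{\lambda,T}:=\sum_{i=1}^{N}\big(\lambda_{i}+\kappa(c(i,T)-\gamma)\big)^{2},
\]
and $|\psi_{\lambda,T}(x)|^{2}/\langle J_{\lambda,T},J_{\lambda,T}\rangle_{\T}$
is an $\SN$-invariant probability density on $\T^{N}$.
\end{theorem}

\begin{proof}
By (\ref{spec}) the eigenvalue of $\sum_{i}(\U_{i}-1-\kappa\gamma)^{2}$ on
$\zeta_{\alpha,T^{\prime}}$ is the sum of
$(\text{entry}+\kappa(\text{content}-\gamma))^{2}$ over the boxes of
$\lfloor\alpha,T^{\prime}\rfloor$. So this operator multiplies $J_{\lambda,T}$
by $E_{\lambda,T}$, and Theorem \ref{main} gives
$\mathcal{H}_{M}\psi=E_{\lambda,T}\psi$ for $\psi=\psi_{\lambda,T}$. By
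(\ref{sigma}) every $\sigma^{M}(w)$ fixes $\psi$. Hence
$\mathcal{H}_{M}\psi=\mathcal{H}\psi$, and $|\psi(xw)|=|\psi(x)|$ because $M$ is
unitary. Distinct fillings involve disjoint sets of basis elements
$\zeta_{\alpha,T^{\prime}}$, so the remaining assertions follow from (\ref{iso})
and the positivity of the form.
\end{proof}

It remains to bound the wavefunctions near a collision of two particles. In
\cite{Dwave} this is done with a matrix power series for $L$, on the sets
\[
\Omega_{\delta}:=\{x\in\mathcal{C}_{0}:|x_{i}-x_{j}|\geq\delta\text{ for }
i<j<N,\ |x_{N}-x_{1}|\geq\delta\},\qquad\delta>0.
\]
One can instead integrate a single equation of (\ref{KZ}).

\begin{theorem}
If $0<\kappa<1/h_{\tau}$ and $p\in\mathcal{P}_{\tau}$ is symmetric, then
$L(x)p(x)=O\big((\theta_{N}-\theta_{N-1})^{\kappa}\big)$ uniformly on
$\Omega_{\delta}$. In particular each $\psi_{\lambda,T}$ is bounded there.
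\end{theorem}

\begin{proof}
Put $\psi:=Lp$, $t:=\theta_{N}-\theta_{N-1}$ and $S:=\tau(N-1,N)$. The points at
which all $N$ arcs between neighbouring particles are at least $\delta/2$ form a
compact subset of $\mathcal{C}_{0}$, and $L$ is bounded on it. So we may assume
$t<\delta/2$. Fix $\theta_{1},\ldots,\theta_{N-1}$ and let $t$ vary in
$(0,\delta/2]$. The other arcs stay at least $\delta/2$, and (\ref{KZ}) gives,
with uniform constants,
\[
\frac{\dd L}{\dd t}=L\Big(\frac{\kappa}{t}S+O(1)\Big).
\]
Since $\|S\|=1$, Gronwall's inequality starting from $t=\delta/2$ yields
$L=O(t^{-\kappa})$. The symmetry of $p$ implies
$Sp(x)=p(x(N-1,N))=p(x)+O(t)$. Therefore
\[
\frac{\dd\psi}{\dd t}=\frac{\kappa}{t}\psi+O(t^{-\kappa}),\qquad
\frac{\dd}{\dd t}\big(t^{-\kappa}\psi\big)=O(t^{-2\kappa}).
\]
As $2\kappa<2/h_{\tau}\leq1$, the last bound is integrable at $0$, and
$t^{-\kappa}\psi$ is bounded.
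\end{proof}

\end{document}
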